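\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\tot}[1]{^{(#1)}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\BSS}{$\mathcal{BSS}$}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{An elementary proof of the central limit theorem for the realised
covariation of a bivariate Brownian semistationary process}
\author{Claude}
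\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Granelli and Veraart established a stable central limit theorem for the scaled
realised covariation of a bivariate Brownian semistationary process which is
not a semimartingale. This article gives a short proof based on It\^o calculus
and Donsker's theorem. It needs no Malliavin calculus, no fractional
integration and no separate tightness argument, and it works under weaker
assumptions.
\end{abstract}

\section{Introduction}

A Brownian semistationary (\BSS) process is a moving average of Brownian noise
modulated by a stochastic volatility,
\[
Y_t=\int_{-\infty}^t g(t-s)\sigma_s\,dW_s .
\]
It was proposed in \cite{BNS} as a model for turbulence and was later applied to
energy prices \cite{BNBV}. In the cases of interest $g(x)$ behaves like
$x^\delta$ near zero, with $0<|\delta|<\frac12$. Then $Y$ is not a
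semimartingale, and the classical high-frequency theory \cite{JP} does not
apply.

Limit theorems for the power variations of a univariate \BSS\ process were
obtained in \cite{BCP,CHPP}. Granelli and Veraart \cite{GV} proved the stable
central limit theorem for the realised covariation of two such processes.
Their argument has three stages. The case of constant volatility is settled by
Malliavin calculus, the Fourth Moment Theorem \cite{NP} and a tightness
criterion. The volatility is then taken out of each increment, using estimates
from \cite{BCP}. Finally it is frozen on a coarser grid, using a result of
\cite{CNP} which rests on fractional integration. The extensions in
\cite{PV,LPV} follow the same route.

A second route is due to Chong \cite{Chong}, who treats general functionals of
stochastic heat equations and points out that his method applies to moving
averages as well. He approximates the statistic by martingales in several steps
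and uses analysis on the Wiener space for tightness. A related theorem for
sample autocovariances is proved in \cite{CDM}.

In this article we reduce the theorem of \cite{GV} directly to Donsker's
theorem. We cut $[0,T]$ into a slowly growing number of blocks and restart the
process at the beginning of each block. Two observations show that little is
lost in this way.

First, the discarded past is known when a block begins. Its interaction with
the block is therefore a single It\^o integral, whose bracket is easy to bound.
Second, the centred covariation over a block is a double It\^o integral with a
deterministic kernel. Its moments are thus bounded by those of the Gaussian
case, whatever the dependence between the volatility and the noise, and we can
freeze the volatility over a whole block at once. What remains is a weighted
random walk with independent, identically distributed steps. All random errors
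are so small that a union bound makes them uniform in time.

The ingredients have well-known origins. Blocking goes back to Bernstein
\cite{Bernstein}, and truncating the kernel to create martingale differences is
the idea of \cite{Chong}. Writing a realised covariation as a double It\^o
integral is classical for semimartingales \cite{JP}, and the special structure
of quadratic functionals is also exploited in \cite{CHLRS}. The covariance
bound in Lemma~\ref{cov} is that of \cite{BCP,GV}, and we include its proof.
Our contribution is the combination described above, which removes the Gaussian
limit theory and the auxiliary results of \cite{BCP,CNP} altogether.

The article is organised as follows. Section~\ref{S2} describes the model and
Section~\ref{S3} collects the tools. Section~\ref{S4} deals with the
covariances of the Gaussian core. The central limit theorem is stated in
Section~\ref{S5}, and Section~\ref{S6} contains concluding remarks. The proofs
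are in Sections~\ref{S7} and~\ref{S8}. Numbered references to \cite{GV} are to
its arXiv version of July 2017.

\section{The setting}\label{S2}

Fix $T>0$ and a filtered probability space
$(\Omega,\F,(\F_t)_{t\in\R},\Prob)$, augmented so that the usual conditions
hold. It carries a bivariate $\F_t$-Brownian measure $W=(W\tot1,W\tot2)$ on
$\R$ with $dW\tot1_t\,dW\tot2_t=\rho\,dt$, where $\rho\in[-1,1]$. We write
$W_t=W((0,t])$ for $t\ge0$. The letters $a,b$ always range over $\{1,2\}$, and
we put $\rho_{a,a}=1$ and $\rho_{1,2}=\rho_{2,1}=\rho$.

\begin{definition}[Gaussian core and \BSS\ process]
Let $g\tot a\in L^2(\R)$ vanish on $(-\infty,0)$. Let $\sigma\tot a$ be adapted
and c\`adl\`ag, with
$\int_{-\infty}^t (g\tot a(t-s)\sigma\tot a_s)^2\,ds<\infty$ for $t\in[0,T]$.
The Gaussian core and the bivariate \BSS\ process have the components
\[
G\tot a_t=\int_{-\infty}^t g\tot a(t-s)\,dW\tot a_s,\qquad
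Y\tot a_t=\int_{-\infty}^t g\tot a(t-s)\sigma\tot a_s\,dW\tot a_s .
\]
\end{definition}

\subsection{Technical assumptions}

The next two assumptions are contained in Assumptions 2.1 and 2.2 of \cite{GV}.

\begin{assumption}\label{Ag}
Each $g\tot a$ is differentiable on $(0,\infty)$, and $|(g\tot a)'|$ is
non-increasing on $[x_0,\infty)$ for some $x_0>0$.
\end{assumption}

\begin{assumption}\label{AR}
Let $\bar R\tot{a,b}(t)=\E[(G\tot b_t-G\tot a_0)^2]$. There are
$\delta\tot1,\delta\tot2\in(-\frac12,\frac12)\setminus\{0\}$ such that, with
$\theta_{a,b}=\delta\tot a+\delta\tot b+1$ and for $t\in(0,T)$,
\[
\bar R\tot{a,b}(t)=\bar R\tot{a,b}(0)+\rho_{a,b}\,t^{\theta_{a,b}}L_0\tot{a,b}(t),
\qquad
\tfrac12(\bar R\tot{a,b})''(t)=\rho_{a,b}\,t^{\theta_{a,b}-2}L_2\tot{a,b}(t).
\]
Here $L_0\tot{a,b}$ and $L_2\tot{a,b}$ are continuous on $(0,\infty)$ and, up
to sign, slowly varying at zero. Put
$\tilde L_0\tot{a,b}=(L_0\tot{a,a}L_0\tot{b,b})^{1/2}$. There are
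$H\tot{a,b}\in\R$ and $\nu\in(0,1)$ such that, for all $c>0$,
\begin{equation}\label{L}
\lim_{t\downarrow0}\frac{L_0\tot{a,b}(ct)}{\tilde L_0\tot{a,b}(t)}=H\tot{a,b},
\qquad
\limsup_{x\downarrow0}\sup_{y\in(x,x^\nu)}
\frac{|L_2\tot{a,b}(y)|}{\tilde L_0\tot{a,b}(x)}<\infty .
\end{equation}
\end{assumption}

\subsection{Discrete observations and scaling factor}

We observe the process at the times $i/n$, for $0\le i\le N:=\floor{nT}$, and
write $\Delta_i^nY=Y_{i/n}-Y_{(i-1)/n}$. The scaling factor is
$\tau_n\tot a=\bar R\tot{a,a}(1/n)^{1/2}$. Define
\[
\mathsf h_n\tot a(x)=\frac{g\tot a(x)-g\tot a(x-1/n)}{\tau_n\tot a},
\qquad h_i\tot a(s)=\mathsf h_n\tot a(i/n-s).
\]
These functions have norm one in $L^2(\R)$, and $h_i\tot a$ vanishes after time
$i/n$. The scaled increments are
\[
X_i\tot a:=\frac{\Delta_i^nY\tot a}{\tau_n\tot a}
=\int h_i\tot a\sigma\tot a\,dW\tot a .
\]
We often drop the index $n$, which is always taken large enough. The symbols
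$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R)$, and
$\|\cdot\|_q$ refers to $L^q(\Omega)$. The constants $C$ and $C_q$ may change
from line to line and never depend on $n$.

\section{Pathway to Donsker's theorem}\label{S3}

\subsection{Classical results}

Besides It\^o's product rule and Doob's inequality, we use four textbook facts.

For $q\ge2$ and a progressively measurable $\xi$, the Burkholder--Davis--Gundy
inequality \cite[Chapter IV]{RY} and Minkowski's inequality give
\begin{equation}\label{BDG}
\Big\|\int\xi\,dW\tot a\Big\|_q^2\le C_q\int\|\xi_s\|_q^2\,ds .
\end{equation}
A continuous local martingale $M$ with $M_0=0$ satisfies the exponential
inequality \cite[Chapter IV]{RY}
\begin{equation}\label{exp}
\Prob(|M_T|\ge x,\ [M]_T\le y)\le2e^{-x^2/(2y)},\qquad x,y>0 .
\end{equation}
If $L>0$ is continuous on $(0,\infty)$ and slowly varying at zero, then for
every $\epsilon>0$ Potter's bound \cite[Theorem 1.5.6]{BGT} reads
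\begin{equation}\label{potter}
L(y)/L(x)\le C\max\{(y/x)^\epsilon,(x/y)^\epsilon\},\qquad x,y\in(0,T].
\end{equation}
The last fact is the invariance principle for triangular arrays; see for
instance \cite[Theorem 7.1.4]{EK}.

\begin{theorem}[Donsker]\label{donsker}
Let $\ell_n\to0$. For each $n$ let $\xi^n_1,\xi^n_2,\dots$ be i.i.d.\ centred
vectors in $\R^d$. Suppose that
$\ell_n^{-1}\operatorname{Cov}(\xi_1^n)\to\Sigma$ and
$\ell_n^{-1}\E|\xi_1^n|^4\to0$. Then $\sum_{k\le t/\ell_n}\xi_k^n$ converges
weakly in $\mathcal D([0,T];\R^d)$ to a Brownian motion with covariance matrix
$\Sigma$.
\end{theorem}

\subsection{Products of It\^o integrals}

The following inequality is our means of handling the volatility.

\begin{lemma}\label{product}
Let $e_i,f_i\in L^2(\R)$ be finitely many functions vanishing outside a bounded
interval. Let $\phi,\psi$ be progressively measurable on that interval, with
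$|\phi|\le K_1$ and $|\psi|\le K_2$ there. Then, for $q\ge2$,
\begin{multline*}
\Big\|\sum_i\Big(\int e_i\phi\,dW\tot1\int f_i\psi\,dW\tot2
-\rho\int e_if_i\phi\psi\,ds\Big)\Big\|_q^2\\
\le C_qK_1^2K_2^2\sum_{i,j}\langle e_i,e_j\rangle\langle f_i,f_j\rangle .
\end{multline*}
\end{lemma}

\begin{proof}
Put $\Psi(s,u)=\sum_ie_i(s)f_i(u)$. By It\^o's product rule, the sum on the
left equals
\[
\int\phi_s\int_{-\infty}^s\Psi(s,u)\psi_u\,dW\tot2_u\,dW\tot1_s
+\int\psi_u\int_{-\infty}^u\Psi(s,u)\phi_s\,dW\tot1_s\,dW\tot2_u .
\]
Applying \eqref{BDG} twice to each term gives the bound
$C_qK_1^2K_2^2\iint\Psi^2$, which is the right-hand side.
\end{proof}

\section{The covariances of the Gaussian core}\label{S4}

The correlations of the increments of the Gaussian core are
\[
r_{a,b}(j-i):=\E\bigg[\frac{\Delta_i^nG\tot a}{\tau_n\tot a}
\frac{\Delta_j^nG\tot b}{\tau_n\tot b}\bigg]
=\rho_{a,b}\langle h_i\tot a,h_j\tot b\rangle .
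\]
To describe their limits, set $\varrho_{a,b}(-k)=\varrho_{b,a}(k)$, where
$\varrho_{a,b}(0)=\frac12\rho_{a,b}(H\tot{a,b}+H\tot{b,a})$ and
\[
\varrho_{a,b}(k)=\tfrac12\rho_{a,b}H\tot{a,b}
\big((k+1)^{\theta_{a,b}}-2k^{\theta_{a,b}}+(k-1)^{\theta_{a,b}}\big),
\qquad k\ge1 .
\]

\begin{lemma}\label{cov}
Let Assumption~\ref{AR} hold and let $0<\gamma<1-2\max_a\delta\tot a$. Then
$r_{a,b}(k)\to\varrho_{a,b}(k)$ for every $k\in\Z$, and
$|r_{a,b}(k)|\le C(1+|k|)^{-\gamma}$ for $|k|<N$.
\end{lemma}

If $\delta\tot1,\delta\tot2<\frac14$, we may take $\gamma>\frac12$. The series
\begin{equation}\label{beta}
\beta:=1+\rho^2H^2+2\sum_{k\ge1}
\big(\varrho_{1,1}(k)\varrho_{2,2}(k)+\varrho_{1,2}(k)\varrho_{2,1}(k)\big),
\qquad H:=\frac{H\tot{1,2}+H\tot{2,1}}2,
\end{equation}
then converges absolutely. As $H\tot{a,a}=1$, it equals
$\sum_{k\in\Z}(\varrho_{1,1}\varrho_{2,2}+\varrho_{1,2}\varrho_{2,1})(k)$.

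\begin{remark}
The number $\beta$ is the limiting variance called $C(1,1)$ in \cite{GV}. The
closed formula printed there has two slips. Its exponents should be
$\theta_{a,b}$, as in \cite[Theorem 4.1]{GV}. It also has $\varrho_{1,2}^2$ in
place of the product $\varrho_{1,2}\varrho_{2,1}$ that the computation in
\cite[Section 7.5]{GV} yields. The square and the product agree when
$H\tot{1,2}=H\tot{2,1}$.
\end{remark}

\section{The central limit theorem for the Brownian semistationary process}
\label{S5}

We make three further assumptions, for $a=1,2$.

\begin{assumption}\label{Apast}
For all $n\in\N$,
\[
\int_0^\infty\big(g\tot a(s+1/n)-g\tot a(s)\big)^2\,
\E\big[(\sigma\tot a_{-s})^2\big]\,ds\le C(\tau_n\tot a)^2 .
\]
\end{assumption}

\begin{assumption}\label{Ahol}
The paths of $\sigma\tot a$ are $\alpha$-H\"older continuous on $[0,T]$, for
some $\alpha\in(\frac12,1)$.
\end{assumption}

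\begin{assumption}\label{Atail}
For some $\gamma>\frac12$, we have
$\int_0^\infty(x\wedge1)\,\mathsf h_n\tot a(x)^2\,dx=O(n^{-\gamma})$.
\end{assumption}

\begin{remark}\label{implied}
These conditions follow from those of \cite{GV}. Assumption~\ref{Apast} is the
case $i=1$ of Assumption 5.1 there, and Assumption~\ref{Ahol} follows from the
first half of Assumption 5.2 there. The second half concerns the probability
measure $\pi_n$ on $(0,\infty)$ with density proportional to
$(g\tot a(x+1/n)-g\tot a(x))^2$. It requires some $\lambda<-1$ with
\begin{equation}\label{pi}
\pi_n((n^{-\kappa},\infty))=O(n^{\lambda(1-\kappa)}),\qquad\kappa\in(0,1).
\end{equation}
The normalising constant of $\pi_n$ is at most $(\tau_n\tot a)^2$. Splitting
the integral at $n^{-\kappa}+n^{-1}$ gives
\[
\int_0^\infty(x\wedge1)\,\mathsf h_n\tot a(x)^2\,dx
\le n^{-\kappa}+n^{-1}+\pi_n((n^{-\kappa},\infty)).
\]
For $\kappa=\lambda/(\lambda-1)\in(\frac12,1)$ this is $O(n^{-\kappa})$. Hence
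\eqref{pi} implies Assumption~\ref{Atail}.
\end{remark}

\begin{example}[Gamma kernel]
Let $g(x)=x^\delta e^{-cx}$ for $x>0$, with $c>0$ and
$\delta\in(-\frac12,\frac14)\setminus\{0\}$. Then $|g'(x)|\le Cx^{\delta-1}$
and $\tau_n^2\asymp n^{-2\delta-1}$, so
$\mathsf h_n(x)^2\le Cn^{2\delta-1}x^{2\delta-2}$ for $x\ge2/n$. Thus
Assumption~\ref{Atail} holds with $\gamma=\min\{1,1-2\delta\}$. In contrast,
\eqref{pi} fails for small $\kappa$ when $\delta>0$, because
$\pi_n((1,\infty))\ge n^{2\delta-1}/C$.
\end{example}

\subsection{Stable convergence}

Processes $\zeta^n$ in $\mathcal D[0,T]$ converge \emph{$\F$-stably} to a
process $\zeta$, defined on an extension of the probability space, if
$\E[Zf(\zeta^n)]\to\E[Zf(\zeta)]$ for all bounded $\F$-measurable $Z$ and all
bounded continuous $f$. It suffices to check Lipschitz functions $f$. The
convergence then holds jointly with any $\F$-measurable random vector. It is
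preserved by maps which are almost surely continuous at the limit, and by
adding terms that tend to zero uniformly in probability. See
\cite[Section 2.2.1]{JP}.

\subsection{The central limit theorem}

Write $\mu_n=r_{1,2}(0)$ and $v=\sigma\tot1\sigma\tot2$.

\begin{theorem}[Central limit theorem]\label{CLT}
Let Assumptions \ref{Ag}, \ref{AR}, \ref{Apast}, \ref{Ahol} and \ref{Atail}
hold with $\delta\tot1,\delta\tot2\in(-\frac12,\frac14)\setminus\{0\}$. Then
\begin{equation}\label{main}
\frac1{\sqrt n}\sum_{i=1}^{\floor{nt}}
\frac{\Delta_i^nY\tot1}{\tau_n\tot1}\frac{\Delta_i^nY\tot2}{\tau_n\tot2}
-\sqrt n\,\mu_n\int_0^tv_s\,ds
\ \Longrightarrow\ \sqrt\beta\int_0^tv_s\,dB_s
\end{equation}
$\F$-stably in $\mathcal D[0,T]$. Here $\beta$ is given by \eqref{beta}, and
$B$ is a Brownian motion independent of $\F$, defined on an extension of the
probability space.
\end{theorem}

By Remark~\ref{implied}, this contains the main result of \cite{GV}, namely
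Theorem 5.5 there. That result assumes in addition that the volatilities are
measurable with respect to the $\sigma$-algebra of the Gaussian core, and it
asserts stability with respect to that $\sigma$-algebra.

\section{Conclusion}\label{S6}

The central limit theorem for the realised covariation of a \BSS\ process
follows from Donsker's theorem and three short error estimates. The proof also
relaxes the condition on the kernels and allows the volatilities to depend on
additional sources of randomness.

The method relies on the quadratic form of the statistic, so it does not
replace the techniques of \cite{BCP,Chong,LPV} for other functionals. The
intermediate limit theorem for the Gaussian core in \cite[Theorem 4.4]{GV}
holds without a condition such as \eqref{pi}. We neither use it nor reprove it
in that generality.

\section{Proofs for the Gaussian core}\label{S7}

\subsection{Proof of Lemma \ref{cov}}

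Since $r_{a,b}(-k)=r_{b,a}(k)$, we may take $k\ge0$. Note that
$\tau_n\tot a\tau_n\tot b=n^{-\theta_{a,b}}\tilde L_0\tot{a,b}(1/n)$, and put
\[
R_{a,b}(k)=\frac{\bar R\tot{a,b}(k/n)-\bar R\tot{a,b}(0)}
{2\tau_n\tot a\tau_n\tot b}.
\]
Expanding the product of the increments gives
$r_{a,b}(0)=R_{a,b}(1)+R_{b,a}(1)$ and, for $k\ge1$,
\[
r_{a,b}(k)=R_{a,b}(k+1)-2R_{a,b}(k)+R_{a,b}(k-1).
\]
By \eqref{L}, $R_{a,b}(k)\to\frac12\rho_{a,b}H\tot{a,b}k^{\theta_{a,b}}$. This
proves the convergence.

The bound is trivial for $k\le1$. For $2\le k<N$, the mean value theorem for
second differences provides $y$ with $k-1<ny<k+1$ and
\[
r_{a,b}(k)=\rho_{a,b}\,(ny)^{\theta_{a,b}-2}\,
\frac{L_2\tot{a,b}(y)}{\tilde L_0\tot{a,b}(1/n)} .
\]
If $y<n^{-\nu}$, the last fraction is bounded by \eqref{L}. Otherwise
\eqref{potter} bounds its modulus by $Cn^{\epsilon(1-\nu)}\le C(ny)^\epsilon$,
for any fixed $\epsilon>0$. Choosing $\epsilon$ with
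$\theta_{a,b}-2+\epsilon\le-\gamma$ completes the proof. \qed

\subsection{Restarting on blocks}

From now on the assumptions of Theorem~\ref{CLT} are in force. Decreasing
$\gamma$ in Assumption~\ref{Atail} if necessary, we fix $\gamma\in(\frac12,1)$
with $\gamma<1-2\max_a\delta\tot a$. Lemma~\ref{cov} gives
\begin{equation}\label{sums}
\sum_{|k|<N}|r_{a,b}(k)|\le Cn^{1-\gamma},\qquad
\sum_{|k|<N}r_{a,b}(k)^2\le C .
\end{equation}
Fix $\chi\in(0,\gamma-\frac12)$ and put $p=\floor{n^{1-\chi}}$ and $\ell=p/n$.
Then
\begin{equation}\label{scale}
\ell\le n^{-\chi},\qquad n^{1-\gamma}/\ell=o(\sqrt n),\qquad
n^{1-\gamma}=o(\sqrt p).
\end{equation}
The $k$-th block consists of the indices $I_k=\{(k-1)p+1,\dots,kp\}$ and covers
the time interval $((k-1)\ell,k\ell]$. At most $C/\ell$ blocks meet $[0,T]$.
For $i\in I_k$ we split the kernel at the start of the block:
\[
\bar h_i\tot a=h_i\tot a\mathbf 1_{((k-1)\ell,\infty)},\qquad
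d_i\tot a=h_i\tot a-\bar h_i\tot a .
\]
At most $n(x\wedge1)$ of the integers $1,\dots,p$ are less than or equal to
$nx$. Hence Assumption~\ref{Atail} gives
\begin{equation}\label{tail}
\sum_{i\in I_k}\|d_i\tot a\|^2
=\sum_{j=1}^p\int_{j/n}^\infty\mathsf h_n\tot a(x)^2\,dx\le Cn^{1-\gamma}.
\end{equation}
Finally, we define
\[
Q_i(\phi,\psi)=\int\bar h_i\tot1\phi\,dW\tot1\int\bar h_i\tot2\psi\,dW\tot2
-\rho\int\bar h_i\tot1\bar h_i\tot2\phi\psi\,ds,
\qquad
\eta_k=\frac1{\sqrt n}\sum_{i\in I_k}Q_i(1,1).
\]

\begin{lemma}\label{block}
{\rm(i)} Let $I\subseteq I_k$ and $q\ge2$. If $\phi,\psi$ are progressively
measurable on the $k$-th block, with $|\phi|\le K_1$ and $|\psi|\le K_2$ there,
then
\[
\Big\|\frac1{\sqrt n}\sum_{i\in I}Q_i(\phi,\psi)\Big\|_q
\le C_qK_1K_2\sqrt\ell .
\]
{\rm(ii)} We have $\E[\eta_1^2]/\ell\to\beta$.
\end{lemma}

\begin{proof}
By shift invariance we may take $k=1$. For $i,j\le p$ put
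\[
\Gamma_{a,b}(i,j):=\rho_{a,b}\langle\bar h_i\tot a,\bar h_j\tot b\rangle
=r_{a,b}(j-i)-\rho_{a,b}\langle d_i\tot a,d_j\tot b\rangle .
\]
As $p\times p$ matrices, the first term on the right has Frobenius norm
$O(\sqrt p)$ by \eqref{sums}. The second has Frobenius norm
$O(n^{1-\gamma})=o(\sqrt p)$, by the Cauchy--Schwarz inequality and
\eqref{tail}. In particular $\sum_{i,j}|\Gamma_{1,1}\Gamma_{2,2}|(i,j)\le Cp$,
and (i) follows from Lemma~\ref{product}.

The formula for fourth moments of Gaussian variables and the same two norm
bounds give
\begin{align*}
\frac{\E[\eta_1^2]}\ell
&=\frac1p\sum_{i,j\le p}
(\Gamma_{1,1}\Gamma_{2,2}+\Gamma_{1,2}\Gamma_{2,1})(i,j)\\
&=\sum_{|m|<p}\Big(1-\frac{|m|}p\Big)(r_{1,1}r_{2,2}+r_{1,2}r_{2,1})(m)+o(1).
\end{align*}
This tends to $\beta$ by Lemma~\ref{cov} and dominated convergence.
\end{proof}

\section{Proofs for the Brownian semistationary process}\label{S8}

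\subsection{Strategy and outline of the proof}

We first localise. Let $\Lambda_t$ be the sum over $a$ of
$\sup_{[-x_0,t]}|\sigma\tot a|$ and, if $t>0$, of the $\alpha$-H\"older
seminorm of $\sigma\tot a$ on $[0,t]$. This process is adapted, finite and
non-decreasing, and it is left-continuous on $(0,T]$. Given $K>0$, let
$S=T\wedge\inf\{t\in[0,T]:\Lambda_t>K\}$. Leave $\sigma\tot a_t$ unchanged for
$t<-x_0$, and replace it by
\[
\sigma\tot a_t\mathbf 1_{\{\Lambda_t\le K\}}\quad\text{for }-x_0\le t<0,
\qquad
\sigma\tot a_{t\wedge S}\mathbf 1_{\{\Lambda_0\le K\}}\quad\text{for }t\ge0 .
\]
Neither side of \eqref{main} changes on $\{\Lambda_T\le K\}$, and the
probability of this event tends to one as $K\to\infty$. We may therefore assume
that
\begin{equation}\label{loc}
|\sigma\tot a_t|\le C\quad(t\ge-x_0),\qquad
|\sigma\tot a_t-\sigma\tot a_s|\le C|t-s|^\alpha\quad(s,t\ge0).
\end{equation}
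The same bounds then hold for $v$. Assumption~\ref{Apast} will be used only for
the part $s>x_0$ of the integral, which is unaffected.

Split each increment into a restarted part and a past part:
\[
X_i\tot a=\bar X_i\tot a+P_i\tot a,\qquad
\bar X_i\tot a=\int\bar h_i\tot a\sigma\tot a\,dW\tot a,\qquad
P_i\tot a=\int d_i\tot a\sigma\tot a\,dW\tot a .
\]
The left-hand side of \eqref{main} equals $A^n_t+F^n_t+D^n_t+U^n_t$, where
\begin{align*}
A^n_t&=\frac1{\sqrt n}\sum_{i\le nt}
\big(X_i\tot1X_i\tot2-\bar X_i\tot1\bar X_i\tot2\big),\\
F^n_t&=\frac1{\sqrt n}\sum_{i\le nt}Q_i(\sigma\tot1,\sigma\tot2)-U^n_t,\\
D^n_t&=\frac\rho{\sqrt n}\sum_{i\le nt}\int\bar h_i\tot1\bar h_i\tot2v\,ds
-\sqrt n\,\mu_n\int_0^tv_s\,ds,\\
U^n_t&=\sum_{k\le t/\ell}v_{(k-1)\ell}\,\eta_k .
\end{align*}
The first three terms are the errors due to restarting, freezing the volatility
and centring. The last term produces the limit.

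\subsection{Convergence of the term $A^n_t$}

\begin{proposition}\label{PA}
We have $\sup_{t\le T}|A^n_t|\to0$ in probability.
\end{proposition}

\begin{proof}
Let $V=\sum_a\sum_{i\le N}(P_i\tot a)^2$. We first show that
\begin{equation}\label{V}
\E[V]\le Cn^{1-\gamma}/\ell=o(\sqrt n).
\end{equation}
Fix $a$ and omit it. By It\^o's isometry and \eqref{loc},
\[
\E[P_i^2]\le C\|d_i\|^2+J_i,\qquad
J_i:=\int_{x_0}^\infty h_i(-s)^2\,\E[\sigma_{-s}^2]\,ds .
\]
The terms $\|d_i\|^2$ sum to at most $Cn^{1-\gamma}/\ell$ by \eqref{tail}, and
$J_1\le C$ by Assumption~\ref{Apast}. For $2\le i\le N$ let
$m=\lceil n/(i-1)\rceil\le n$, so that $1/m\le(i-1)/n$. The mean value theorem
and Assumption~\ref{Ag} give
\[
n\,\big|g(s+\tfrac in)-g(s+\tfrac{i-1}n)\big|
\le m\,\big|g(s+\tfrac1m)-g(s)\big|,\qquad s\ge x_0 .
\]
We apply Assumption~\ref{Apast} with $m$ in place of $n$. Since
$(m\tau_m)^2=m^{1-2\delta}L_0(1/m)$ for $m>1/T$, and $\gamma<1-2\delta$,
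Potter's bound \eqref{potter} yields
\[
J_i\le C\frac{(m\tau_m)^2}{(n\tau_n)^2}\le C\Big(\frac mn\Big)^\gamma
\le Ci^{-\gamma}.
\]
(The finitely many values $m\le1/T$ only affect the constant.) Summing over $i$
proves \eqref{V}.

Now write
\[
X_i\tot1X_i\tot2-\bar X_i\tot1\bar X_i\tot2
=P_i\tot1P_i\tot2+P_i\tot1\bar X_i\tot2+\bar X_i\tot1P_i\tot2 .
\]
The first product contributes at most $V/\sqrt n$ to $A^n$, which tends to zero
in probability. By symmetry it remains to treat the second. For $i\in I_k$, the
variable $P_i\tot1$ is $\F_{(k-1)\ell}$-measurable and $\bar h_i\tot2$ vanishes
up to time $(k-1)\ell$. Hence, for each $m\le N$,
\[
M_m:=\sum_{i\le m}P_i\tot1\bar X_i\tot2
=\int_0^T\Big(\sum_{i\le m}P_i\tot1\bar h_i\tot2(s)\Big)
\sigma\tot2_s\,dW\tot2_s
\]
is an It\^o integral. Kernels from different blocks have disjoint supports.
Within one block they are the $h_i\tot2$ multiplied by a common indicator. The
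bracket of the integral at time $T$ is therefore at most
\[
C\sum_k\Big\|\sum_{i\in I_k,\,i\le m}P_i\tot1h_i\tot2\Big\|^2
\le C\sum_{i,j\le N}\big|P_i\tot1P_j\tot1r_{2,2}(j-i)\big|
\le Cn^{1-\gamma}V,
\]
where we used $2|xy|\le x^2+y^2$ and \eqref{sums}. By \eqref{exp} and a union
bound, for every $c>0$,
\[
\Prob\Big(\max_{m\le N}|M_m|\ge c\sqrt n\Big)
\le\Prob(V>\sqrt n)+2N\exp\big(-c^2n^{\gamma-1/2}/C\big)\to0 .\qedhere
\]
\end{proof}

\subsection{Convergence of the term $F^n_t$}

\begin{proposition}\label{PF}
We have $\sup_{t\le T}|F^n_t|\to0$ in probability.
\end{proposition}

\begin{proof}
For $i\in I_k$ and $u=(k-1)\ell$, bilinearity gives
\[
Q_i(\sigma\tot1,\sigma\tot2)-v_uQ_i(1,1)
=Q_i(\sigma\tot1-\sigma\tot1_u,\sigma\tot2)
+Q_i(\sigma\tot1_u,\sigma\tot2-\sigma\tot2_u).
\]
By \eqref{loc} and Lemma~\ref{block}(i), each complete block contributes at
most $C_q\ell^{\alpha+1/2}$ to $\|F^n_t\|_q$. The last, incomplete block
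contributes at most $C_q\ell^{1/2}$. Thus
$\|F^n_t\|_q\le C_q\ell^{\alpha-1/2}$. As $F^n_t$ depends on $t$ only through
$\floor{nt}$, we obtain from \eqref{scale} that
\[
\E\Big[\sup_{t\le T}|F^n_t|^q\Big]\le C_q\,N\,n^{-q\chi(\alpha-1/2)} .
\]
This tends to zero if $q$ is large enough.
\end{proof}

\subsection{Convergence of the term $D^n_t$}

\begin{proposition}\label{PD}
We have $\sup_{t\le T}|D^n_t|\to0$.
\end{proposition}

\begin{proof}
Let $w=\mathsf h_n\tot1\mathsf h_n\tot2$, so that $\mu_n=\rho\int w$. By the
Cauchy--Schwarz inequality and Assumption~\ref{Atail}, $\int|w|\le1$ and
$\int(x\wedge1)|w(x)|\,dx\le Cn^{-\gamma}$. The first $m\le p$ steps of the
block starting at time $u$ contribute to $\sqrt n\,D^n$ the amount
\[
\rho\int_0^\infty w(x)\Big[\sum_{nx<j\le m}v_{u+j/n-x}
-n\int_u^{u+m/n}v_s\,ds\Big]dx .
\]
Divide $(u,u+m/n]$ into $m$ cells of length $1/n$. The points $u+j/n-x$ occupy
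one cell each, and only the last $\floor{nx}\wedge m$ cells are left empty. By
\eqref{loc}, the square bracket has modulus at most
$C(pn^{-\alpha}+n(x\wedge1))$. So each block, complete or not, contributes at
most $C(pn^{-\alpha}+n^{1-\gamma})$. The remaining piece
$n\mu_n\int_{\floor{nt}/n}^tv_s\,ds$ is bounded. Summing over the blocks, we
find
\[
\sup_{t\le T}|D^n_t|\le\frac C{\sqrt n}
\big(n^{1-\alpha}+n^{1-\gamma}/\ell+1\big),
\]
which tends to zero by \eqref{scale} and because $\alpha>\frac12$.
\end{proof}

\subsection{Convergence of the term $U^n_t$}

The next result could be read off from Jacod's stable limit theorem
\cite[Theorem 2.2.15]{JP}. We give the standard direct argument.

\begin{proposition}\label{PU}
The processes $U^n$ converge $\F$-stably to
$\sqrt\beta\int_0^\cdot v_s\,dB_s$.
\end{proposition}

\begin{proof}
The variable $\eta_k$ is the same function, for every $k$, of the increments of
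$W$ over the $k$-th block. This function is unchanged when $W$ is replaced by
$-W$. So the vectors $(\eta_k,W_{k\ell}-W_{(k-1)\ell})$ are i.i.d.\ and
centred, and their first coordinate is uncorrelated with the others.
Lemma~\ref{block} gives $\E[\eta_1^2]/\ell\to\beta$ and
$\E[\eta_1^4]\le C\ell^2$. Put $S^n_t=\sum_{k\le t/\ell}\eta_k$. By
Theorem~\ref{donsker} and the continuity of $W$, the pair $(S^n,W)$ converges
weakly to $(\sqrt\beta B,W)$, with $B$ independent of $W$.

Hence, for bounded continuous $f$,
\[
\E[Zf(S^n)]\to\E[Z]\,\E[f(\sqrt\beta B)]
\]
whenever $Z$ is a bounded continuous function of $(W_t)_{t\in[0,T]}$. By
density in $L^1$ this extends to bounded measurable functions of that path. By
conditioning on the path, which determines $S^n$, it extends to all bounded
$\F$-measurable $Z$. Thus $S^n\to\sqrt\beta B$ $\F$-stably, with $B$
independent of $\F$.

For $m\in\N$ put $v^m_s=v_{(j-1)^+/m}$ when $j/m<s\le(j+1)/m$. Then
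\[
U^{n,m}_t:=\sum_{k\le t/\ell}v^m_{k\ell}\,\eta_k
=\sum_{j\ge0}v_{(j-1)^+/m}
\big(S^n_{t\wedge\frac{j+1}m}-S^n_{t\wedge\frac jm}\big).
\]
This is a function of $S^n$ and finitely many values of $v$, and it is
continuous at continuous paths. So $U^{n,m}$ converges $\F$-stably to
$\sqrt\beta\int_0^\cdot v^m\,dB$ as $n\to\infty$. Once $\ell\le1/m$, the weight
$v^m_{k\ell}$ is $\F_{(k-1)\ell}$-measurable and lies within $Cm^{-\alpha}$ of
$v_{(k-1)\ell}$. As $\eta_k$ is centred and independent of $\F_{(k-1)\ell}$,
Doob's inequality gives
\[
\E\Big[\sup_{t\le T}|U^n_t-U^{n,m}_t|^2\Big]
+\E\Big[\sup_{t\le T}\Big|\int_0^t(v_s-v^m_s)\,dB_s\Big|^2\Big]
\le Cm^{-2\alpha}.
\]
Testing against bounded Lipschitz functions, and letting first $n\to\infty$ and
then $m\to\infty$, proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{CLT}}

By Propositions \ref{PA}, \ref{PF} and \ref{PD}, the left-hand side of
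\eqref{main} differs from $U^n$ by a process which tends to zero uniformly in
probability. The theorem now follows from Proposition~\ref{PU}. \qed

\end{document}
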